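\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ht}{\mathcal H_{3t}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Hqe}{\mathrm{Hqe}}
\newcommand{\pretr}{\mathrm{pretr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\iso}{\xrightarrow{\sim}}

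\title{On the embedding theorem for exact dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiaofa Chen's theorem that a connective exact dg category is the truncation of an extension-closed subcategory of its bounded dg derived category, with the same extension groups. The proof starts from the axioms. Its main step is a factorization lemma in a triangulated category, obtained by dimension shifting. It requires no t-structure, abelian category of defects or sheafification, and it does not use Quillen's obscure axiom.
\end{abstract}

\keywords{Exact dg category, bounded dg derived category, Verdier quotient, effaceability, extension-closed subcategory}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Exact dg categories were defined by Chen \cite{Chen23,ChenI}. They include Quillen's exact categories and the pretriangulated dg categories of Bondal--Kapranov \cite{BK}. The central result about them is the embedding theorem \cite[Theorem 6.1]{Chen23}, cf.~also \cite[Theorem A]{ChenII}. The purpose of this note is to simplify its proof.

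\begin{theorem}[Chen; Theorem~\ref{main}]
Among the exact morphisms in $\Hqe$ from an exact dg category $\A$ to pretriangulated dg categories, there is a universal one $F:\A\to\D^b_{dg}(\A)$. For connective $\A$, it identifies $\tau_{\leq 0}\A$ with the truncation of an extension-closed dg subcategory of $\D^b_{dg}(\A)$, and it identifies the bifunctor $\mathbb E$ of classes of conflations with $\Ext^1$.
\end{theorem}

The target of $F$ is the dg quotient of the pretriangulated hull of $\A$ by the triangulated subcategory $\N$ generated by the totalizations of conflations. The universal property is formal. The difficulty lies in computing morphisms in the quotient.

\subsection{From exact categories to exact $\infty$-categories}
The model for the theorem is the Gabriel--Quillen embedding, cf.~\cite[Appendix A]{Keller90} and \cite[A.7]{TT}. Two methods have been used to extend it to homotopical settings.

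The first studies the structure of $\N$. The totalization of a conflation is identified with its defect, a module over $H^0(\A)$, and the defects are shown to be stable under kernels, cokernels and extensions. Klemenc \cite{Klemenc} did this for Barwick's exact $\infty$-categories \cite{Barwick}, and Chen for exact dg categories. It yields a bounded t-structure on $\N$, cf.~also \cite{Neeman21,SW}, which Chen uses to truncate the cones of denominators. In the dg setting, this method rests on the diagram lemmas and the obscure axiom of \cite[Sections 4 and 5]{Chen23}, where many homotopies have to be matched.

The second method is due to Nielsen--Winges \cite{NW}, who embed an exact $\infty$-category into additive sheaves. It relies on the left exactness of sheafification for presheaves of spaces and on its compatibility with additivity. The obscure axiom is then used to recognize the conflations.

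\subsection{A direct approach}
We replace the structure theory of $\N$ by one statement.

\begin{lemma}[Lemma~\ref{key}]
Let $\A$ be a connective exact dg category. Each morphism from an object of $\A$ to an object of $\N$ factors through some $U\in\N$ with $\Hom(U,\Sigma^iY)=0$ for all $Y\in\A$ and $i\leq 1$.
\end{lemma}

To prove it, we kill the morphism by a deflation, pass to the homotopy kernel and repeat. The process stops because the objects of $\N$ have bounded cohomology. Full faithfulness follows at once. We treat extensions only afterwards, when exact sequences in the quotient can take the place of the diagram lemmas. The only results we quote are the general facts (P), (Q) and (V) of Section~\ref{notations}.

Several ingredients are borrowed. The definitions, the construction of $F$ and the argument for its universality are Chen's. The elementary Lemmas~\ref{termwise} and~\ref{vanishing} are known, cf.~\cite{Chen23,Ogawa}, and we reprove them. Effaceability and dimension shifting go back to Grothendieck \cite{Grothendieck}. The effaceability of acyclic objects, and the realization of an extension as a pushout of a conflation, belong to the proofs of the Gabriel--Quillen theorem \cite{Keller90,TT,NW}. Deducing full faithfulness from a factorization property is Verdier's method \cite[II.2.3]{Verdier}. A related iteration, carried out with the help of the t-structure, appears in Chen's work on left stable dg categories \cite{ChenLeft}. What we believe to be new is the direct proof of Lemma~\ref{key}, together with the observation that no preliminary theory of conflations is then needed.

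\section{Homotopy diagrams}

\subsection{Notations and terminology}\label{notations}
All dg categories are small and linear over a commutative ring $k$. Inverting the quasi-equivalences gives the category $\Hqe$. We write $\pretr(\A)$ for the dg category of one-sided twisted complexes over $\A$, and $\tr(\A)$ for the triangulated category $H^0(\pretr(\A))$. An unadorned $\Hom$ refers to $\tr(\A)$, so that
\[
\Hom(A,\Sigma^iB)=H^i\A(A,B)\qquad\text{for } A,B\in\A.
\]
We call $\A$ \emph{connective} if these groups vanish for $i>0$, and \emph{pretriangulated} if $H^0(\A)\to\tr(\A)$ is an equivalence. The dg category $\tau_{\leq0}\A$ is obtained by truncating all morphism complexes. A closed morphism of degree $0$ and its homotopy class are denoted by the same letter.

We use the following standard facts.
\begin{itemize}
\item[(P)] If $\B$ is pretriangulated, the restriction $\Hqe(\pretr(\A),\B)\to\Hqe(\A,\B)$ is bijective, cf.~\cite{BK} and \cite[4.5]{Keller06}.
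\item[(Q)] Let $\cP$ be pretriangulated and $\N\subseteq H^0(\cP)$ a full triangulated subcategory. There is a morphism $\cP\to\cP/\N_{dg}$ in $\Hqe$, the \emph{dg quotient}, whose target is pretriangulated and which induces the Verdier quotient $H^0(\cP)\to H^0(\cP)/\N$. For each $\B$, it identifies $\Hqe(\cP/\N_{dg},\B)$ with the set of $G\in\Hqe(\cP,\B)$ such that $H^0(G)$ annihilates $\N$, cf.~\cite{Drinfeld,Tabuada} and \cite[4.4]{Keller06}.
\item[(V)] Each morphism of a Verdier quotient $\T/\N$ can be written both in the form $gs^{-1}$ and in the form $s^{-1}g$, with $g$ and $s$ in $\T$ and $\Cone(s)\in\N$. A morphism of $\T$ vanishes in $\T/\N$ if and only if it factors through an object of $\N$, cf.~\cite[2.1]{Neeman01}.
\end{itemize}

\subsection{Squares and 3-term h-complexes}
We restate the definitions of \cite[Section 3]{Chen23} in terms of cones. A morphism $f:A\to B$ of $Z^0(\A)$ has a cone $K=\Sigma A\oplus B$ in $\pretr(\A)$, with a triangle
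\begin{equation}\label{triK}
A\xrightarrow{f}B\xrightarrow{\iota}K\xrightarrow{\pi}\Sigma A.
\end{equation}
Primes and subscripts will be carried over to all associated symbols. A \emph{square} from $f$ to $f':A'\to B'$ consists of morphisms $a:A\to A'$ and $b:B\to B'$ of $Z^0(\A)$ and a homotopy $s$ with $d(s)=f'a-bf$. It is the same as a closed lower triangular morphism of degree $0$
\[
\varphi=\begin{bmatrix}a&0\\-s&b\end{bmatrix}:K\to K'.
\]
We say that $\varphi$ \emph{lies over} $a$. We have $\varphi\iota=\iota'b$ and $\pi'\varphi=(\Sigma a)\pi$.

A \emph{3-term h-complex} $X$ consists of morphisms $A\xrightarrow{f}B\xrightarrow{j}C$ of $Z^0(\A)$ and a homotopy $h$ with $d(h)=-jf$. Equivalently, it is a pair $(f,q)$, where $q=[-h,\;j]:K\to C$ is closed of degree $0$. Thus $j=q\iota$. The \emph{totalization} of $X$ is $N=\Cone(q)$, a twisted complex on $\Sigma^2A\oplus\Sigma B\oplus C$. The two ways of bracketing this sum give triangles
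\begin{equation}\label{triN}
K\xrightarrow{q}C\xrightarrow{\nu}N\to\Sigma K
\qquad\text{and}\qquad
A\xrightarrow{e}\Sigma^{-1}\Cone(j)\to\Sigma^{-1}N\to\Sigma A,
\end{equation}
where the components of $e$ are $f$ and $h$, up to sign.

The h-complex $X$ is \emph{homotopy left exact} if $\Hom(Y,\Sigma^ie)$ is bijective for all $Y\in\A$ and $i\leq0$. It is \emph{homotopy right exact} if $\Hom(q,\Sigma^iY)$ is bijective for all $Y\in\A$ and $i\leq 0$. It is \emph{homotopy short exact} if both conditions hold. A square $\varphi$ folds into an h-complex $A\to B\oplus A'\to B'$, with the sum formed in $\pretr(\A)$, whose totalization is isomorphic to $\Cone(\varphi)$. The square is a \emph{homotopy pullback} (resp.~\emph{pushout}) if this h-complex satisfies the condition of left (resp.~right) exactness.

The 3-term h-complexes form a dg category, in which the morphisms from $X$ to $X'$ are the lower triangular matrices in $\pretr(\A)(N,N')$. Its $H^0$ is the category $\Ht(\A)$. So a morphism $X\to X'$ of $\Ht(\A)$ is represented by a square $\varphi:K\to K'$, a morphism $c:C\to C'$ of $Z^0(\A)$ and a homotopy $\eta$ with
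\[
d(\eta)=q'\varphi-cq.
\]
The entries of $\varphi$, $c$ and $\eta$ make up the 6-tuples of \cite{Chen23}. The diagonal entries $a$, $b$, $c$ are well defined in $H^0(\A)$, and we call $(a,c)$ the \emph{ends} of the morphism. In particular, a morphism with ends $(a,c)$ exists precisely when some square $\varphi$ over a representative of $a$ satisfies $q'\varphi=cq$ in $\tr(\A)$.

\begin{lemma}\label{termwise}
A morphism $\theta:X\to X'$ of $\Ht(\A)$ whose diagonal entries are invertible in $H^0(\A)$ is invertible.
\end{lemma}

\begin{proof}
For an h-complex $Z$, filter the complexes of morphisms from $Z$ to $X$ and to $X'$ by the distance from the diagonal. These filtrations are finite, and their subquotients are sums of shifted morphism complexes of $\A$. On the subquotients, $\theta$ acts by composition with its diagonal entries, hence by quasi-isomorphisms. So $\Ht(\A)(Z,\theta)$ is bijective for all $Z$, and the Yoneda lemma applies.
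\end{proof}

\begin{lemma}\label{vanishing}
Suppose that $\A$ is connective and let $Y\in\A$.
\begin{itemize}
\item[a)] If $X$ is homotopy left exact, then $\Hom(Y,\Sigma^iN)=0$ for $i\neq0$, and each morphism $Y\to N$ factors through $\nu$.
\item[b)] If $X$ is homotopy right exact, then $\Hom(N,\Sigma^iY)=0$ for $i\leq1$.
\item[c)] If $\varphi$ is a homotopy pushout, then $\Hom(\varphi,Y)$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
We use the long exact sequences of the triangles \eqref{triN}. The objects $K$ and $N$ are iterated extensions of non-negative shifts of objects of $\A$. Hence $\Hom(Y,\Sigma^iN)=0$ for $i>0$, and $\Hom(Y,\Sigma K)=0$, which gives the factorization through $\nu$. The map $\Hom(Y,\Sigma^ie)$ in a) is bijective for $i\leq0$. For $i=1$ it is injective, since its source vanishes. This gives the rest of a). Likewise, the map $\Hom(q,\Sigma^iY)$ in b) is bijective for $i\leq0$ and injective for $i=1$, which gives b). For the folded square, the argument for b) shows that $\Hom(\Cone(\varphi),\Sigma^iY)=0$ for $i=0,1$, whence c).
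\end{proof}

\section{Exact dg categories}

Let $\A$ be a dg category for which $H^0(\A)$ is additive.

\begin{definition}[{\cite[Definition 5.1]{Chen23}}]
Consider a class of homotopy short exact h-complexes which is closed under isomorphisms in $\Ht(\A)$. Call its members \emph{conflations}, and call the morphisms $f$ and $j$ occurring in them \emph{inflations} and \emph{deflations}, respectively. The class makes $\A$ into an \emph{exact dg category} if the following hold.
\begin{itemize}
\item[Ex0] The identity of the zero object is a deflation.
\item[Ex1] The class of deflations is closed under composition.
\item[Ex2] Each deflation has a homotopy pullback along each morphism of $Z^0(\A)$ with the same target, and the pulled back morphism is a deflation.
\item[Ex2$^{op}$] For each inflation $f:A\to B$ and each $a:A\to A'$ in $Z^0(\A)$, there is a homotopy pushout square over $a$ from $f$ to an inflation $f':A'\to B'$.
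\end{itemize}
\end{definition}

In a pretriangulated dg category, we take all homotopy short exact h-complexes as conflations. A morphism of $\Hqe$ is called \emph{exact} when the functor it induces on $\Ht$ preserves conflations.

Two conflations with first term $A$ and last term $C$ are \emph{equivalent} if there is a morphism with ends $(1_A,1_C)$ from the first to the second. The set of classes is $\mathbb E(C,A)$. Its functoriality is given by the following rules: $a_*[X]=[X']$ if there is a morphism $X\to X'$ with ends $(a,1)$, and $c^*[X']=[X]$ if there is one with ends $(1,c)$. We do not assume that the relation is symmetric or that these rules define maps. Both facts will come out of the proof. Neither the definition above nor $\mathbb E$ changes when $\A$ is replaced by $\tau_{\leq0}\A$.

\section{The embedding theorem}

In this section, $\A$ denotes an exact dg category. We prove the following result.

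\begin{theorem}[Chen]\label{main}
There is a pretriangulated dg category $\D^b_{dg}(\A)$ and an exact morphism $F:\A\to\D^b_{dg}(\A)$ in $\Hqe$ through which each exact morphism from $\A$ to a pretriangulated dg category factors uniquely. Put $\D^b(\A)=H^0(\D^b_{dg}(\A))$. When $\A$ is connective, the following hold.
\begin{itemize}
\item[1)] The morphism $F$ yields a quasi-equivalence $\tau_{\leq0}\A\to\tau_{\leq0}\D'$, where $\D'$ is an extension-closed full dg subcategory of $\D^b_{dg}(\A)$.
\item[2)] The morphism $F$ yields bijections $\mathbb E(C,A)\iso\Ext^1_{\D^b(\A)}(FC,FA)$, natural in $C,A\in H^0(\A)$.
\end{itemize}
\end{theorem}

\subsection{Construction of the universal morphism}
Put $\T=\tr(\A)$. Let $\N\subseteq\T$ be the smallest strictly full triangulated subcategory containing the totalizations of all conflations. Its objects are the iterated extensions of shifts of these totalizations. Following Chen, we define $F$ as the composition
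\[
\A\to\pretr(\A)\to\pretr(\A)/\N_{dg}=\D^b_{dg}(\A).
\]
We abbreviate $\D^b(\A)=\T/\N$ to $\D$ and omit $F$ from the notation for objects.

\begin{lemma}\label{universal}
The morphism $F$ is exact and has the universal property of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $\B$ be pretriangulated. As $H^0(\B)\iso\tr(\B)$, the Yoneda lemma shows that an h-complex over $\B$ is a conflation if and only if $e$ and $q$ are invertible, that is, if and only if its totalization vanishes in $\tr(\B)$. Totalization commutes with dg functors. So a morphism $G:\A\to\B$ of $\Hqe$ is exact if and only if the induced functor $\T\to\tr(\B)$ annihilates $\N$. Now apply (P) and (Q).
\end{proof}

\subsection{Morphisms to the category $\N$}
From now on, $\A$ is connective.

\begin{lemma}\label{efface}
Each object $M\in\N$ has the following properties.
\begin{itemize}
\item[a)] There is an $n_0$ such that $\Hom(\Sigma^nY,M)=0$ for all $Y\in\A$ and $n\geq n_0$.
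\item[b)] For each $x:C\to M$ with $C\in\A$, there is a deflation $j:B\to C$ with $xj=0$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $M=\Sigma^iN'$ for a conflation $X'$. Then a) holds by Lemma~\ref{vanishing}~a). If $i\neq0$, then $x=0$ and any deflation with target $C$ will do; one exists by Ex0 and Ex2. If $i=0$, then $x=\nu'c$ for some $c:C\to C'$. By Ex2, there is a deflation $j$ such that $cj$ factors through $j'$ in $H^0(\A)$. Since $\nu'j'=0$, we get $xj=0$.

It remains to pass to the middle term of a triangle $M'\to M\to M''\to\Sigma M'$. For a) this is clear. For b), choose a deflation $j_1$ which kills $C\to M\to M''$. Then $xj_1$ lifts to $M'$, and the lift is killed by a deflation $j_2$. So $xj_1j_2=0$, and $j_1j_2$ is a deflation by Ex1.
\end{proof}

Put
\[
\cU=\{U\in\N\mid \Hom(U,\Sigma^iY)=0\text{ for all $Y\in\A$ and $i\leq1$}\}.
\]
This class is closed under extensions and under $\Sigma$. By Lemma~\ref{vanishing}~b), it contains the totalization of each conflation.

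\begin{lemma}\label{key}
Each morphism $x:C\to M$ of $\T$ with $C\in\A$ and $M\in\N$ factors through an object of $\cU$.
\end{lemma}

\begin{proof}
By Lemma~\ref{efface}~a), there is an $n\geq0$ with $\Hom(\Sigma^nY,M)=0$ for all $Y\in\A$. We use induction on $n$, for all $C$ and $M$ at once. If $n=0$, then $x=0$.

Let $n>0$. By Lemma~\ref{efface}~b), there is a conflation $A\xrightarrow{f}B\xrightarrow{j}C$ with $xq\iota=xj=0$. By \eqref{triK}, we have $xq=y\pi$ for some $y:\Sigma A\to M$. The induction hypothesis applies to $\Sigma^{-1}y:A\to\Sigma^{-1}M$. Hence $y$, and with it $xq$, factors through $\Sigma U$ for some $U\in\cU$. Complete the resulting morphism $K\to\Sigma U$ to a triangle
\[
W\xrightarrow{s}K\to\Sigma U\to\Sigma W.
\]
Then $xqs=0$, so $x$ factors through $\Cone(qs)$. The octahedral axiom gives a triangle
\[
\Sigma U\to\Cone(qs)\to N\to\Sigma^2U,
\]
which shows that $\Cone(qs)\in\cU$.
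\end{proof}

\begin{proposition}\label{ff}
For $A,C\in\A$ and $i\leq0$, the map $\Hom_\T(C,\Sigma^iA)\to\Hom_\D(C,\Sigma^iA)$ is bijective.
\end{proposition}

\begin{proof}
A morphism in the kernel factors through an object of $\N$. By Lemma~\ref{key}, it factors through an object of $\cU$, and so it is zero.

For surjectivity, consider a fraction $s^{-1}g$ given by $g:C\to W$ and a triangle
\[
\Sigma^iA\xrightarrow{s}W\xrightarrow{r}M\to\Sigma^{i+1}A
\]
with $M\in\N$. By Lemma~\ref{key}, the morphism $rg$ factors as $C\xrightarrow{\alpha}U\xrightarrow{\beta}M$ with $U\in\cU$. Since $\Hom(U,\Sigma^{i+1}A)=0$, we have $\beta=r\gamma$ for some $\gamma:U\to W$. Then $r(g-\gamma\alpha)=0$, so $g-\gamma\alpha=sv$ for some $v:C\to\Sigma^iA$. As $U$ vanishes in $\D$, we obtain $s^{-1}g=v$ in $\D$.
\end{proof}

\subsection{Conflations and their connecting morphisms}
Call a 3-term h-complex $X$ \emph{acyclic} if $q$ is invertible in $\D$. Conflations are acyclic. For acyclic $X$, we put $\partial X=\pi q^{-1}$. Then \eqref{triK} becomes a triangle
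\begin{equation}\label{triD}
A\xrightarrow{f}B\xrightarrow{j}C\xrightarrow{\partial X}\Sigma A
\end{equation}
of $\D$.

\begin{lemma}\label{morphisms}
Let $X$ be a conflation and $X'$ an acyclic h-complex. Let $a:A\to A'$ and $c:C\to C'$ be morphisms of $H^0(\A)$. There is a morphism $X\to X'$ with ends $(a,c)$ if and only if
\[
\Sigma a\circ\partial X=\partial X'\circ c.
\]
\end{lemma}

\begin{proof}
If $\varphi$ is a square over $a$ with $q'\varphi=cq$, then
\[
\partial X'\circ c=\pi'(q')^{-1}c=\pi'\varphi q^{-1}=\Sigma a\circ\partial X.
\]

Conversely, suppose that the equation holds. Then $\Sigma(f'a)\circ\partial X=\Sigma f'\circ\partial X'\circ c=0$. By \eqref{triD}, we have $f'a=bf$ in $\D$ for some $b:B\to B'$. By Proposition~\ref{ff}, both $b$ and this equality come from $H^0(\A)$. Choosing representatives and a homotopy, we get a square $\varphi:K\to K'$ over $a$. Since $X$ is homotopy right exact, we have $q'\varphi=c_0q$ in $\T$ for some $c_0:C\to C'$.

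The first part gives $\partial X'\circ(c-c_0)=0$. By \eqref{triD} and Proposition~\ref{ff} again, $c-c_0=j'u$ in $H^0(\A)$ for some $u:C\to B'$ in $Z^0(\A)$. The first row of the closed morphism $\iota'uq:K\to K'$ is zero. So $\varphi+\iota'uq$ is still a square over $a$, and in $\T$ we have
\[
q'(\varphi+\iota'uq)=(c_0+j'u)q=cq.\qedhere
\]
\end{proof}

\begin{lemma}\label{realize}
For $A,C\in\A$, each morphism $\delta:C\to\Sigma A$ of $\D$ equals $\partial X$ for some conflation $X$ with first term $A$ and last term $C$.
\end{lemma}

\begin{proof}
Write $\delta=gs^{-1}$ with $s:W\to C$ and $\Cone(s)\in\N$. Lemma~\ref{efface}~b), applied to $C\to\Cone(s)$, gives a conflation $X_0$ of the form $A_0\xrightarrow{f_0}B_0\xrightarrow{j_0}C$ with $j_0=sw$ for some $w$ in $\T$. Then $\delta j_0=gw$, and this vanishes because $\Hom_\T(B_0,\Sigma A)=0$. By \eqref{triD} and Proposition~\ref{ff}, we have $\delta=\Sigma a\circ\partial X_0$ for some $a:A_0\to A$ in $Z^0(\A)$.

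By Ex2$^{op}$, there is a conflation $X_1$ of the form $A\xrightarrow{f_1}B_1\to C_1$ and a homotopy pushout $\varphi:K_0\to K_1$ over $a$. The right exactness of $X_0$ and $X_1$ and Lemma~\ref{vanishing}~c) give bijections
\[
\Hom(C_1,Y)\xrightarrow{q_1^*}\Hom(K_1,Y)\xrightarrow{\varphi^*}\Hom(K_0,Y)\xleftarrow{q_0^*}\Hom(C,Y),
\]
natural in $Y\in H^0(\A)$. By the Yoneda lemma, there is a homotopy equivalence $c:C_1\to C$ with $cq_1\varphi=q_0$ in $\T$. Put $X=(f_1,cq_1)$. By Lemma~\ref{termwise}, the diagonal matrix $(1,1,c)$ is an isomorphism $X_1\to X$, so $X$ is a conflation. The square $\varphi$ gives a morphism $X_0\to X$ with ends $(a,1)$. Hence $\partial X=\Sigma a\circ\partial X_0=\delta$ by Lemma~\ref{morphisms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Lemma~\ref{universal}.

1) Let $\D'\subseteq\D^b_{dg}(\A)$ be the full dg subcategory on the objects isomorphic in $\D$ to objects of $\A$. By Proposition~\ref{ff}, the morphism $F$ induces bijections on the cohomology of the morphism complexes in degrees $\leq0$. Thus $\tau_{\leq0}\A\to\tau_{\leq0}\D'$ is a quasi-equivalence. A conflation of $\D^b_{dg}(\A)$ with outer terms in $\D'$ and middle term $E$ has zero totalization. So it gives a triangle $A\to E\to C\xrightarrow{\delta}\Sigma A$ with $A,C\in\A$. By Lemma~\ref{realize}, we have $\delta=\partial X$ for a conflation $X$. Comparison with \eqref{triD} shows that $E\cong B$, so $E\in\D'$.

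2) By Lemma~\ref{morphisms}, two conflations $X$ and $X'$ with outer terms $A$ and $C$ are equivalent if and only if $\partial X=\partial X'$. So equivalence is an equivalence relation, and
\[
\partial:\mathbb E(C,A)\to\Hom_\D(C,\Sigma A)
\]
is well defined and injective. It is surjective by Lemma~\ref{realize}. Given $X$ and $a:A\to A'$, Lemma~\ref{morphisms} says that a conflation $X'$ receives a morphism from $X$ with ends $(a,1)$ exactly when $\partial X'=\Sigma a\circ\partial X$. Hence $a_*[X]$ exists, is unique, and is sent to $\Sigma a\circ\partial X$. In the same way, $c^*[X]$ exists, is unique, and is sent to $\partial X\circ c$. This proves naturality.
\end{proof}

\subsection{Complements}
The exact structure can be read off from the embedding.

\begin{corollary}
A 3-term h-complex over a connective exact dg category is a conflation if and only if its image under $F$ is one.
\end{corollary}

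\begin{proof}
We know that $F$ is exact. If the image of $X'$ is a conflation, then $X'$ is acyclic. By Lemmas~\ref{realize} and~\ref{morphisms}, there is a conflation $X$ and a morphism $X\to X'$ with ends $(1,1)$. Its diagonal $(1,b,1)$ is a morphism between the triangles \eqref{triD}. So $b$ is invertible in $\D$, hence in $H^0(\A)$ by Proposition~\ref{ff}. By Lemma~\ref{termwise}, we have $X'\cong X$.
\end{proof}

In particular, direct sums of conflations are conflations. As $\partial$ is natural and commutes with direct sums, it takes Baer sums to sums.

\begin{remark}
The proof of Proposition~\ref{ff} uses only Ex0, Ex1 and Ex2. So the proposition holds for each class of homotopy short exact sequences over a connective additive dg category which satisfies these three axioms. The one-sided statement in \cite[Section 7]{Chen23} assumes in addition the obscure axiom and weak idempotent completeness. For categories concentrated in degree $0$, compare \cite{HvR}.
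\end{remark}

\end{document}
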